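\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rd}{rd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{The Northcott property of Dedekind zeta functions in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where in the critical strip the special values of Dedekind zeta functions have the Northcott property, apart from the points of two continuous curves. On one side of these curves the values grow like a power of the discriminant, and on the other side they decay like a power of it for infinitely many fields. The Northcott region comes arbitrarily close to $s=1/2$, but to no other point of the critical line. It meets the segment $(0,1/2)$ if and only if the Odlyzko--Serre discriminant bound is not asymptotically sharp. We use the Riemann hypothesis for Dedekind zeta functions, proofs of which have appeared in recent preprints.
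\end{abstract}

\maketitle

\section{Introduction}

Pazuki and Pengo \cite{PP} asked to what extent special values of $L$-functions can serve as heights. Let $K$ be a number field of degree $d_K=r_1+2r_2$ and discriminant $\Delta_K$, and let $\zeta_K^*(s)$ be the leading Laurent coefficient of $\zeta_K$ at $s=\sigma+i\tau$. We say that the \emph{Northcott property holds at $s$} if the set of isomorphism classes
\[S_{B,s}=\{[K]:|\zeta_K^*(s)|\le B\}\]
is finite for every $B>0$. No bound is placed on the degree.

By \cite{PP}, the property holds at an integer $n$ exactly when $n\le0$. Following their work with Li on function fields \cite{GLL}, G\'en\'ereux and Lal\'in \cite{GL} took up the case of complex $s$. They proved the property on a large part of the half-plane $\sigma<0$, and disproved it on punctured discs around the negative integers, for $1/2<\sigma<1$, and for $\sigma>1$. Caro, Pazuki, and Pengo \cite{CPP} disproved it at every real $s\ge1/2$. These articles decide no point with $0\le\sigma\le1/2$ other than $s=0$ and $s=1/2$.

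The purpose of this article is to fill in that strip. Our main result is the following.

\begin{thm}\label{thm:main}
There are a continuous even function $\beta:\R\to(1/3,1/2]$ and a continuous function $\alpha:(-\infty,1/2)\to[0,\infty)$ such that the following holds for every non-real $s=\sigma+i\tau$.
\begin{itemize}
\item If $\sigma<\beta(\tau)$ and $|\tau|>\alpha(\sigma)$, then the {\em Northcott property holds} at $s$. In fact, there is $c>0$ such that $|\zeta_K(s)|\ge|\Delta_K|^c$ for all but finitely many $K$.
\item If $\sigma>\beta(\tau)$, or if $\sigma<1/2$ and $|\tau|<\alpha(\sigma)$, then {\em $S_{B,s}$ is infinite for every $B>0$}. In fact, there is $c>0$ such that $|\zeta_K^*(s)|\le|\Delta_K|^{-c}$ for infinitely many $K$.
\end{itemize}
\end{thm}

The two curves can be located as follows.

\begin{thm}\label{thm:location}
For $\sigma<1/2$ and $\tau\ne0$ we have
\begin{equation}\label{eq:location}
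\alpha(\sigma)<\frac{1/2-\sigma}{\sqrt3}\qquad\text{and}\qquad 0<\frac12-\beta(\tau)<\min\left\{\frac16,\frac{|\tau|}4\right\}.
\end{equation}
Moreover, for all sufficiently large $X$,
\begin{equation}\label{eq:asymptotic}
\frac1{\sqrt{\log X}\,\log\log X}\ll\max_{X\le\tau\le X+1}\left(\frac12-\beta(\tau)\right)\le\frac1{\log\log X}.
\end{equation}
\end{thm}

For instance, the Northcott property holds whenever $0\le\sigma\le1/3$ and $|\tau|\ge0.29$. It also holds in the two sectors $(1/2-\sigma)/\sqrt3\le|\tau|\le4(1/2-\sigma)$, $\sigma<1/2$, whose vertex is the central point. In contrast, it fails in a full neighborhood of every non-real point of the critical line.

On the real axis the problem turns out to be equivalent to an old question about discriminants. The Odlyzko--Serre bound (see \cite{Od}) is
\[|\Delta_K|\ge\mathcal D_K^{1-o(1)},\qquad\text{where}\quad\mathcal D_K=(8\pi e^{\gamma+\pi/2})^{r_1}(8\pi e^{\gamma})^{2r_2}\]
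and $\gamma$ is Euler's constant. It is not known whether the exponent $1$ is best possible.

\begin{thm}\label{thm:real}
There is $\sigma_*\in[1/20,1/2]$ such that the first conclusion of Theorem \ref{thm:main} holds for $s\in(\sigma_*,1/2)$ and the second holds for $s\in(0,\sigma_*)$. For $0\le\sigma<1/2$ we have $\alpha(\sigma)>0$ exactly when $\sigma<\sigma_*$. Furthermore, the following are equivalent.
\begin{itemize}
\item The Northcott property holds at some point of $(0,1/2)$, that is, $\sigma_*<1/2$.
\item There is $\varepsilon>0$ such that $|\Delta_K|\ge\mathcal D_K^{1+\varepsilon}$ for all but finitely many $K$.
\end{itemize}
\end{thm}

Together with \cite{PP,CPP}, these theorems decide every point of $0\le\sigma\le1$ that lies neither on the curve $\sigma=\beta(\tau)$ nor on the curve $|\tau|=\alpha(\sigma)$, $\sigma\le\sigma_*$. We do not decide the Northcott property on the curves themselves. We also do not give them in closed form. By Theorem \ref{thm:real}, that would settle whether the Odlyzko--Serre bound is sharp.

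The curves do have an exact description. Let $N_\R(K)=r_1$ and $N_\C(K)=r_2$, and for a prime power $q$ let $N_q(K)$ be the number of prime ideals of norm $q$. For a sequence of pairwise non-isomorphic fields $K_j$, write $K_j\to\phi$ if $N_v(K_j)/\log|\Delta_{K_j}|\to\phi_v$ for every $v\in\{\R,\C,2,3,4,5,7,\dots\}$. Let $\Phi$ be the set of all such limits $\phi=(\phi_v)$. Up to a factor $2$, these are the invariants of Tsfasman and Vl\u adu\c t \cite{TV}. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, put
\begin{equation}\label{eq:hphi}
h_\phi(s)=\frac12-\sigma+\sum_{v=\R,\C}\phi_v\log\left|\frac{\Gamma_v(1-s)}{\Gamma_v(s)}\right|-\sum_q\phi_q\log|1-q^{s-1}|.
\end{equation}

\begin{thm}\label{thm:formula}
The function $h(s)=\min_{\phi\in\Phi}h_\phi(s)$ is well defined and continuous on $\{\sigma\le1/2\}\setminus\Z$. For $\sigma<1/2$ and $s\notin\Z$,
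\[\liminf_{|\Delta_K|\to\infty}\frac{\log|\zeta_K(s)|}{\log|\Delta_K|}=h(s).\]
\end{thm}

The curves of Theorem \ref{thm:main} are where $h$ changes sign.

All of our results use the Riemann hypothesis for Dedekind zeta functions (Theorem \ref{thm:ERH}). Alp\"oge \cite{Al} announced the case of Dirichlet $L$-functions in November 2026, Liu \cite{Liu} treated totally real and CM fields, and proofs for all number fields are given in \cite{ERH1,ERH2}. These are very recent preprints, which we use as a black box and have not checked. A reader who prefers not to rely on them should read our theorems as conditional on that hypothesis. Some input of this kind is unavoidable: if $\zeta_F(\rho)=0$ with $0<\re\rho<1/2$, then $\zeta_K(\rho)=0$ for every quadratic extension $K/F$, contradicting Theorem \ref{thm:formula}.

As in \cite{GL}, we pass from $s$ to $1-s$ by the functional equation, and we use towers of bounded root discriminant to obtain small values. In \cite{GL} the discriminant and the Euler product are bounded separately, and the second bound is lost as $\sigma\to0$. Here we use the fact that each prime of small norm forces the discriminant up. This is the basic inequality of Ihara \cite{Ih} and Tsfasman--Vl\u adu\c t \cite{TV}, and Theorem \ref{thm:formula} follows quickly from it and from a limit formula of Zykin \cite{Zy}. The remaining difficulty is that the set $\Phi$ is not known. We deal with this by writing every $h_\phi$ as a convex combination of explicit functions, one for each type of place, and finding directions in which all of these functions are monotone at once.

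Section \ref{sec:background} collects the results that we need from the literature. Section \ref{sec:right} constructs towers with prescribed Euler factors and treats $\sigma\ge1/2$. The half-plane $\sigma<1/2$ is the subject of Section \ref{sec:left}, and the segment $(0,1/2)$ is that of Section \ref{sec:real}.

\section{Some background}\label{sec:background}

Write $L_K=\log|\Delta_K|$ and $\rd K=|\Delta_K|^{1/d_K}$. For $K\ne\Q$, Minkowski's bound gives $N_v(K)\le d_K\ll L_K$. Hence every infinite set of fields contains a sequence $K_j\to\phi$. The set $\Phi$ is compact in the product topology, being the set of cluster points of a sequence in a compact metrizable space. We put
\[\nu(\phi)=\phi_\R+2\phi_\C=\lim_j d_{K_j}/L_{K_j},\]
so that $\phi_q\le\nu(\phi)$ for all $q$.

Let $\zeta_\R=\Gamma_\R$, $\zeta_\C=\Gamma_\C$, and $\zeta_q(w)=(1-q^{-w})^{-1}$. The entire function
\[\xi_K(w)=w(w-1)|\Delta_K|^{w/2}\Gamma_\R(w)^{r_1}\Gamma_\C(w)^{r_2}\zeta_K(w)\]
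satisfies $\xi_K(w)=\xi_K(1-w)$. Summing over its zeros $\rho$, we have \cite[Theorem 5.6]{IK}
\begin{equation}\label{eq:hadamard}
\re\frac{\xi_K'}{\xi_K}(w)=\sum_\rho\re\frac1{w-\rho}.
\end{equation}

\begin{thm}[{\cite[Corollary 21.9]{ERH1}; see also \cite{ERH2}}]\label{thm:ERH}
For every number field $K$, all zeros of $\zeta_K(w)$ with $0<\re w<1$ satisfy $\re w=1/2$.
\end{thm}

Consequently, by the Chebotarev theorem of Lagarias and Odlyzko \cite[Th\'eor\`eme 4]{Se}, the number of primes up to $y$ that split completely in a Galois extension $N/\Q$ is
\begin{equation}\label{eq:chebotarev}
\frac{\operatorname{Li}(y)}{d_N}+O\left(y^{1/2}(\log\rd N+\log y)\right),
\end{equation}
with an absolute implied constant. Here $\rd N$ is at most $d_N$ times the product of the ramified primes \cite[Proposition 6]{Se}.

We use the Golod--Shafarevich theorem in the following standard form (see \cite{TV,Le}).

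\begin{thm}\label{thm:GS}
Let $F$ be an imaginary quadratic field and $S$ a finite set of prime ideals of $F$. Suppose that the quotient of the class group by the classes of $S$ has $2$-rank greater than $2+2\sqrt{\#S+2}$. Then $F$ has an infinite unramified pro-$2$ extension in which the primes of $S$ split completely.
\end{thm}

Now set $a_v=-2(\zeta_v'/\zeta_v)(1/2)$. Explicitly,
\[a_\R=\log(8\pi e^{\gamma+\pi/2}),\qquad a_\C=2\log(8\pi e^\gamma)=7.602\dots,\qquad a_q=\frac{2\log q}{\sqrt q-1}.\]
For $\re w\ge1/2$ we have
\begin{equation}\label{eq:bq}
\bigl|\log|\zeta_q(w)|\bigr|\le b_q:=\log\zeta_q(1/2)\le\frac{a_q}{2\log q}.
\end{equation}
Define $G_\phi(w)=\sum_q\phi_q\log|\zeta_q(w)|$. The next proposition is known: part (a) is the basic inequality of \cite{Ih,TV}, part (b) is due to Zykin \cite{Zy}, and part (c) is standard. We include a short proof.

\begin{prop}\label{prop:limit}
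Suppose that $K_j\to\phi$.
\begin{enumerate}
\item[(a)] We have $\sum_va_v\phi_v\le1$. In particular, by \eqref{eq:bq}, $G_\phi$ is continuous on $\re w\ge1/2$.
\item[(b)] We have $\log|\zeta_{K_j}(w)|/L_{K_j}\to G_\phi(w)$, locally uniformly for $\re w>1/2$, $w\ne1$.
\item[(c)] At a fixed point of the critical line, $\zeta_{K_j}$ vanishes to order $o(L_{K_j})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z_j=L_{K_j}^{-1}\xi_{K_j}'/\xi_{K_j}$. For $\re w>1$, dominated convergence gives
\begin{equation}\label{eq:Z}
Z_j(w)\to Z(w):=\frac12+\sum_v\phi_v\frac{\zeta_v'}{\zeta_v}(w).
\end{equation}
By Theorem \ref{thm:ERH} and \eqref{eq:hadamard}, $Z_j$ is holomorphic with $\re Z_j\ge0$ on $\re w>1/2$. Apply the theorems of Vitali and Hurwitz to the functions $1/(1+Z_j)$, which are bounded by $1$. It follows that $Z_j$ converges locally uniformly on $\re w>1/2$ to a holomorphic continuation of $Z$ with $\re Z\ge0$.

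The Dirichlet series $-\sum_q\phi_q\zeta_q'/\zeta_q$ has non-negative coefficients, so it converges on this half-plane by Landau's theorem, and \eqref{eq:Z} holds there. Letting $w$ decrease to $1/2$ in $Z(w)\ge0$ gives (a). Integrating the logarithmic derivative of $(w-1)\zeta_{K_j}(w)$ from $2$ to $w$ gives (b).

If $k_j$ is the order of vanishing at a point $w$ of the critical line, then \eqref{eq:hadamard} gives $\limsup k_j/L_{K_j}\le\varepsilon\re Z(w+\varepsilon)$ for every $\varepsilon>0$. By (a), $Z(w+\varepsilon)$ stays bounded as $\varepsilon\to0$. This proves (c).
\end{proof}

\section{The right side of the critical line}\label{sec:right}

We begin by constructing points of $\Phi$ for which $G_\phi$ is close to the logarithm of a given finite Euler product. A class field tower splits the desired primes, and a cyclic field removes most of the others. For qualitative constructions of this type, see Lebacque \cite{Le}. For \eqref{eq:asymptotic} we also need to control the root discriminant.

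\begin{prop}\label{prop:tower}
Let $x\ge3$ and $M\ge1$, and let $T$ be a set of odd primes not exceeding $x$. There is $\phi\in\Phi$ such that $\nu(\phi)\gg1/(Mx)$ and
\[\frac{G_\phi(w)}{\nu(\phi)}=\sum_{p\in T}\log|\zeta_p(w)|+O\left(\frac1M\right)\qquad(\re w\ge1/2).\]
The implied constants are absolute.
\end{prop}

\begin{proof}
First we construct the tower. Let $t=\#T$, and let $m$ be the product of the first $2t+7$ odd primes outside $T$. Since $t\le\pi(x)$, we have $\log m\ll x$. By Linnik's theorem there is a prime $P_0\nmid2m$ with $\log P_0\ll x$ such that $-mP_0$ is a nonzero square modulo every $p\in T$. Let $F=\Q(\sqrt{-mP_0})$. By genus theory its class group has $2$-rank at least $2t+7$. The two primes above each $p\in T$ have inverse classes, so the quotient by all of these classes has $2$-rank at least $t+7>2+2\sqrt{2t+2}$. Theorem \ref{thm:GS} gives fields $F_j$ of increasing degree, in which the primes of $T$ split completely, with $\log\rd F_j=\log\rd F\ll x$.

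Pass to a subsequence along which all the limits $\theta_q=\lim N_q(F_j)/d_{F_j}$ exist, and put $e_p=\sum_{f\ge1}\theta_{p^f}b_{p^f}$. By \eqref{eq:bq} and Proposition \ref{prop:limit}(a),
\begin{equation}\label{eq:ep}
\sum_pe_p\log p\le\frac12\log\rd F\ll x.
\end{equation}

Next we choose the cyclic field. Take a prime $k\in[Mx,2Mx]$, and let $N=\Q(\mu_k,\,p^{1/k}:p\in T)$. By Kummer theory $d_N=(k-1)k^t$, and $[N(p^{1/k}):N]=k$ for every prime $p\notin T$. Note that $\log(kd_N)\ll Mx$. Let $Y=e^{AMx}$, where $A$ is a large absolute constant, so that $kd_N\le Y^{1/4}$. Let $\mathcal P$ be the set of primes in $(Y,2Y]$ that split completely in $N$. The fields $N$ and $N(p^{1/k})$, for $p\le Y$, satisfy $\log\rd\ll\log Y$. Hence, by \eqref{eq:chebotarev}, the set $\mathcal P$ is not empty, and each prime $p\le Y$ outside $T$ is a $k$th power modulo at most a proportion $2/k$ of the primes of $\mathcal P$.

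For $P\in\mathcal P$, let $E_P$ be the subfield of $\Q(\mu_P)$ of degree $k$. A prime $p\ne P$ splits completely in $E_P$ if it is a $k$th power modulo $P$, and is inert otherwise. In particular, the primes of $T$ split completely. Let $U_P$ be the set of primes outside $T$ that are not inert in $E_P$. Averaging over $\mathcal P$ and using \eqref{eq:ep}, we find $P$ with
\begin{equation}\label{eq:U}
\sum_{p\in U_P}e_p\le\frac2k\sum_{p\le Y}e_p+\sum_{p>Y}e_p\ll\frac xk+\frac x{\log Y}\ll\frac1M.
\end{equation}

Finally, let $K_j=F_jE_P$, and pass to a subsequence with $K_j\to\phi$. Since $\rd K_j\le P\cdot\rd F$, we have $\nu(\phi)\gg1/(Mx)$. Also $\phi_q/\nu(\phi)=\lim N_q(K_j)/d_{K_j}$. We split the sum $G_\phi(w)/\nu(\phi)$ according to the prime $p$ dividing $q$.

The primes of $T$ split completely in $K_j$ and give the main term. Above each prime of $F_j$ there are at most $[K_j:F_j]$ primes of $K_j$, none of smaller norm. Since $b_q$ decreases with $q$, a prime $p\in U_P$ therefore contributes at most $e_p$ in absolute value, and \eqref{eq:U} applies. Above a prime $p$ that is inert in $E_P$ there are at most $d_{K_j}/k$ primes of $K_j$, each of norm at least $p^k$. Together these contribute at most $k^{-1}\log\zeta(k/2)\ll1/M$.
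\end{proof}

\begin{cor}\label{cor:negative}
If $\re w\ge1/2$ and $w\notin\R$, then $G_\phi(w)<0$ for some $\phi\in\Phi$.
\end{cor}

\begin{proof}
By the prime number theorem there is an odd prime $p$ with $\cos(\im w\cdot\log p)\le0$. Then $|\zeta_p(w)|<1$. Apply Proposition \ref{prop:tower} with $T=\{p\}$ and $M$ large.
\end{proof}

We can now treat the non-real points with $\sigma\ge1/2$. The argument on the critical line is close to Zykin's upper bound at the central point \cite{Zy}.

\begin{thm}\label{thm:right}
Let $\sigma\ge1/2$ and $\tau\ne0$. There is $c>0$ such that $|\zeta_K^*(s)|\le|\Delta_K|^{-c}$ for infinitely many $K$.
\end{thm}

\begin{proof}
Choose $K_j\to\phi$ with $G_\phi(s)=-3c<0$. If $\sigma>1/2$, the result follows from Proposition \ref{prop:limit}(b).

Let $\sigma=1/2$, and let $r>0$ be small. For $|w-s|=r$, put $w'=1/2+r+i\im w$. By \eqref{eq:hadamard} and the identity $|\xi_K(w)|=|\xi_K(1-\overline w)|$, we have $|\xi_K(w)|\le|\xi_K(w')|$. The logarithmic derivative of $\xi_K/\zeta_K$ is $O_s(L_K)$ near $s$. Hence, for $r$ fixed and sufficiently small and $j$ large,
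\[\log|\zeta_{K_j}(w)|\le\log|\zeta_{K_j}(w')|+O_s(rL_{K_j})\le-2cL_{K_j}\]
on the whole circle. If $k_j$ is the order of vanishing at $s$, Cauchy's estimate gives $|\zeta_{K_j}^*(s)|\le r^{-k_j}|\Delta_{K_j}|^{-2c}$. We conclude by Proposition \ref{prop:limit}(c).
\end{proof}

\section{The left side of the critical line}\label{sec:left}

From now on $\sigma\le1/2$ and $s\notin\Z$. We write
\[\delta=\frac12-\sigma,\qquad z=\frac12-s=\delta-i\tau.\]
Define $H_0(s)=\delta$ and
\[H_v(s)=\delta+\frac1{a_v}\log\left|\frac{\Gamma_v(1-s)}{\Gamma_v(s)}\right|\quad(v=\R,\C),\qquad H_q(s)=\delta+\frac1{a_q}\log|\zeta_q(1-s)|.\]
These functions are even in $\tau$, and \eqref{eq:hphi} becomes
\begin{equation}\label{eq:convex}
h_\phi=\Bigl(1-\sum_va_v\phi_v\Bigr)H_0+\sum_va_v\phi_vH_v.
\end{equation}
By Proposition \ref{prop:limit}(a), this is a convex combination. By \eqref{eq:bq},
\begin{equation}\label{eq:tail}
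|H_q(s)-\delta|\le\frac1{2\log q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By \eqref{eq:tail} and Proposition \ref{prop:limit}(a), the terms with $q>Q$ contribute at most $1/(2\log Q)$ to \eqref{eq:hphi}, uniformly in $\phi$ and $s$. Thus $h_\phi(s)$ is jointly continuous. Since $\Phi$ is compact, the minimum $h$ is attained and is continuous.

If $\sigma<1/2$ and $K_j\to\phi$, then the functional equation and Proposition \ref{prop:limit}(b) at $w=1-s$ give $\log|\zeta_{K_j}(s)|/L_{K_j}\to h_\phi(s)$. Every infinite set of fields contains such a sequence, and every $\phi\in\Phi$ arises from one. This proves the formula.
\end{proof}

For $\sigma<1/2$ and $s\notin\Z$ we have $\zeta_K^*(s)=\zeta_K(s)$ by Theorem \ref{thm:ERH}. So the first conclusion of Theorem \ref{thm:main} holds where $h(s)>0$, and the second holds where $h(s)<0$. It remains to find the sign of $h$.

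For this we expand each $H_v$ in a series. Let $C_\C=\frac12+\Z_{\ge0}$ and $C_\R=\frac12+2\Z_{\ge0}$. The Weierstrass product, centered at $1/2$, is
\[\Gamma_v(1/2+z)=\Gamma_v(1/2)\,e^{-a_vz/2}\prod_{c\in C_v}\left(1+\frac zc\right)^{-1}e^{z/c}\qquad(v=\R,\C).\]
Using this and the Taylor series of the logarithm, we obtain
\begin{align}
a_vH_v(s)&=\sum_{c\in C_v}\left(\frac{2\delta}c-\log\left|\frac{c+z}{c-z}\right|\right)\qquad(v=\R,\C),\label{eq:arch}\\
a_qH_q(s)&=\sum_{m\ge1}\frac{q^{-m/2}}m\left(2m\delta\log q+q^{-m\delta}\cos(m\tau\log q)\right).\label{eq:finite}
\end{align}
When $\delta>0$, put $u=\tau^2/\delta^2$. The expressions in parentheses are then $f(\delta/c,u)$ and $g(m\delta\log q,u)$ respectively, where, for $y>0$,
\[f(y,u)=2y-\frac12\log\frac{(1+y)^2+uy^2}{(1-y)^2+uy^2},\qquad g(y,u)=2y+e^{-y}\cos(y\sqrt u).\]

\subsection{Away from the real line}

We first find a region in which every term of \eqref{eq:convex} is positive.

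\begin{lem}\label{lem:positive}
Let $\delta>0$ and $|\tau|\ge\delta/\sqrt3$. If $|\tau|\le4\delta$ or $\delta\ge1/6$, then $h(s)>0$.
\end{lem}

\begin{proof}
Since the minimum defining $h$ is attained and $H_0>0$, it suffices to show that $H_v(s)>0$ for every $v$.

First consider $v=\R,\C$. For $t>0$ we have
\[t\coth t=1+2\sum_{n\ge1}\frac{t^2}{t^2+\pi^2n^2}<1+\frac{t^2}3.\]
Taking $t=2y$ gives $\tanh(2y)>2y/(1+4y^2/3)$. Therefore
\begin{equation}\label{eq:fpositive}
f(y,u)=2y-\tanh^{-1}\left(\frac{2y}{1+(1+u)y^2}\right)>0\qquad(u\ge1/3),
\end{equation}
and $H_v(s)>0$ by \eqref{eq:arch}.

Now consider $v=q$, and suppose that $|\tau|\le4\delta$. If $\cos(y\sqrt u)<0$, then $y>\pi/8$, so $2y>0.78>e^{-y}$. Thus $g(y,u)>0$ for all $y>0$, and $H_q(s)>0$ by \eqref{eq:finite}.

Suppose instead that $\delta\ge1/6$. Then $H_q(s)\ge1/6-a_q^{-1}\log(1+q^{-2/3})$. For $q=2$ the subtracted term is less than $0.147$. For $q\ge3$ it is at most
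\[\frac{q^{-2/3}}{a_q}=\frac12\int_{1/6}^{2/3}q^{-t}\,dt\le\frac{3^{-1/6}-3^{-2/3}}{2\log3}<0.161.\]
Both bounds are smaller than $1/6$.
\end{proof}

\subsection{The neighborhood of the critical line}

In this region the functions $H_q$ take both signs, but they all increase as $s$ moves to the left.

\begin{lem}\label{lem:horizontal}
For fixed $\tau\ne0$, the function $h$ is strictly increasing in $\delta$ for $0\le\delta\le|\tau|$.
\end{lem}

\begin{proof}
The derivative with respect to $\delta$ of a summand of \eqref{eq:arch} is
\[\frac2c-\re\frac{2c}{c^2-z^2}=\frac2c\cdot\frac{c^2(\tau^2-\delta^2)+|z|^4}{|c^2-z^2|^2}>0.\]
The derivative of the expression in parentheses in \eqref{eq:finite} is at least $m\log q$. Hence $H_0$ and all the $H_v$ are strictly increasing. The same then holds for each $h_\phi$ by \eqref{eq:convex}, and for $h$ because the minimum is attained.
\end{proof}

Fix $\tau\ne0$. At $\delta=0$ we have $h_\phi(s)=G_\phi(1-s)$, so $h<0$ by Corollary \ref{cor:negative}. At $\delta=\min\{1/6,|\tau|/4\}$ we have $h>0$ by Lemma \ref{lem:positive}. Therefore $h$ has exactly one zero $\delta_0(\tau)$ with $0\le\delta\le|\tau|$, and
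\begin{equation}\label{eq:delta0}
0<\delta_0(\tau)<\min\{1/6,|\tau|/4\}.
\end{equation}
We define $\beta(\tau)=1/2-\delta_0(\tau)$ for $\tau\ne0$, and $\beta(0)=1/2$. For small $\varepsilon>0$, the function $h$ is negative at $\delta=\delta_0(\tau)-\varepsilon$ and positive at $\delta=\delta_0(\tau)+\varepsilon$, and these signs persist under a small change of the imaginary part. So $\beta$ is continuous away from $0$. It is continuous at $0$ by \eqref{eq:delta0}.

\begin{prop}\label{prop:asymptotic}
The estimates \eqref{eq:asymptotic} hold.
\end{prop}

\begin{proof}
For $v=\R,\C$ we have
\[\log\left|\frac{\Gamma_v(1-s)}{\Gamma_v(s)}\right|=\int_\sigma^{1-\sigma}\re\frac{\Gamma_v'}{\Gamma_v}(t+i\tau)\,dt.\]
By Stirling's formula it follows that, uniformly for $0\le\delta\le1/2$, $\tau\ge2$, and $\phi\in\Phi$,
\begin{equation}\label{eq:stirling}
h_\phi(s)=\delta+\nu(\phi)\,\delta\,(\log\tau+O(1))+G_\phi(1-s).
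\end{equation}

For the upper bound, take $Q=\log\tau$ and $\delta=1/\log Q$. By \eqref{eq:bq} and Proposition \ref{prop:limit}(a), the terms with $q>Q$ contribute at least $-\delta/2$ to $G_\phi(1-s)$. The remaining terms contribute at least $-\nu(\phi)\sum_{q\le Q}q^{-1/2}\ge-2\nu(\phi)\sqrt Q$. Hence, for large $\tau$ and every $\phi$,
\[h_\phi(s)\ge\frac\delta2+\nu(\phi)\left(\frac Q{\log Q}-2\sqrt Q-O(1)\right)>0.\]
This gives $\delta_0(\tau)<1/\log\log\tau$.

For the lower bound, let $x=\log X$. For each prime $p\in(x/2,x]$, the set of $\tau\in[X,X+1]$ with $\cos(\tau\log p)\le-1/2$ has measure $1/3+O(1/\log x)$. We can therefore fix $\tau\in[X,X+1]$ such that this inequality holds for a set $T$ of $\gg x/\log x$ primes in $(x/2,x]$. For $0\le\delta\le1/\log x$ we then have
\[\sum_{p\in T}\log|\zeta_p(1-s)|\le-\sum_{p\in T}\log\left(1+\frac12p^{-1/2-\delta}\right)\le-c_1\frac{\sqrt x}{\log x},\]
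with $c_1>0$ absolute. Let $\phi$ be given by Proposition \ref{prop:tower} with $M=1$. By \eqref{eq:stirling},
\[\frac{h_\phi(s)}{\nu(\phi)}\le O(\delta x)+O(1)-c_1\frac{\sqrt x}{\log x}.\]
This is negative for $\delta=c_2/(\sqrt x\log x)$, provided that $c_2>0$ is a small absolute constant and $X$ is large. Hence $\delta_0(\tau)>c_2/(\sqrt x\log x)$.
\end{proof}

\subsection{The neighborhood of the real line}

We are left with the sector $|\tau|\le\delta/\sqrt3$, where $H_\R$ and $H_\C$ can be negative. The functions $H_q$ are not monotone on vertical lines, but a common weight corrects this.

\begin{lem}\label{lem:vertical}
For fixed $\delta>0$, the function $e^uh$ is strictly increasing in $u=\tau^2/\delta^2$ for $0<u\le1/3$. If $\sigma\notin\Z$, this also holds for $0\le u\le1/3$.
\end{lem}

\begin{proof}
As in Lemma \ref{lem:horizontal}, we may argue term by term. The case of $H_0$ is clear, so it suffices to show that $f+\partial_uf>0$ and $g+\partial_ug>0$.

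The derivative
\[\partial_uf(y,u)=\frac{2y^3}{\left((1+y)^2+uy^2\right)\left((1-y)^2+uy^2\right)}\]
is positive and decreasing in $u$. Thus $f$ is concave in $u$, and \eqref{eq:fpositive} gives
\[0<f(y,1/3)\le f(y,u)+(1/3-u)\,\partial_uf(y,u)\le f(y,u)+\partial_uf(y,u).\]

If $\cos(y\sqrt u)<0$, then $y>1>e^{-y}$. So $g(y,u)\ge y$ in all cases. Finally,
\[\partial_ug(y,u)=-ye^{-y}\,\frac{\sin(y\sqrt u)}{2\sqrt u}\ge-\frac{y^2e^{-y}}2>-y.\]
The extension to $u=0$ follows by continuity.
\end{proof}

For $\sigma<1/2$ we define
\[\alpha(\sigma)=\inf\{\tau\in(0,\delta/\sqrt3]:h(\sigma+i\tau)>0\}.\]
By Lemma \ref{lem:positive} and the continuity of $h$, we have $\alpha(\sigma)<\delta/\sqrt3$. By Lemma \ref{lem:vertical}, $h$ is negative for $0<|\tau|<\alpha(\sigma)$ and positive for $\alpha(\sigma)<|\tau|\le\delta/\sqrt3$. These signs persist under a small change of $\sigma$, so $\alpha$ is continuous.

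\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:location}]
We have already proved \eqref{eq:location} and \eqref{eq:asymptotic}. Theorem \ref{thm:right} covers the case $\sigma\ge1/2$ of Theorem \ref{thm:main}. Let $\delta>0$ and $\tau\ne0$.
\begin{itemize}
\item If $\delta\le|\tau|$, then $|\tau|>\alpha(\sigma)$, and $h(s)$ has the sign of $\beta(\tau)-\sigma$ by Lemma \ref{lem:horizontal}.
\item If $|\tau|\le\delta\le\sqrt3|\tau|$, then $\sigma<\beta(\tau)$ and $|\tau|>\alpha(\sigma)$, and $h(s)>0$ by Lemma \ref{lem:positive}.
\item If $\delta\ge\sqrt3|\tau|$, then $\sigma<\beta(\tau)$, and $h(s)$ has the sign of $|\tau|-\alpha(\sigma)$ by Lemma \ref{lem:vertical}.
\end{itemize}
In each case the result follows from Theorem \ref{thm:formula}.
\end{proof}

\section{The case of real $s$}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $s=\sigma\in(0,1/2)$. Then $y=\delta/c<1$ in every term of \eqref{eq:arch}, and
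\[f(y,0)=-2\sum_{n\ge1}\frac{y^{2n+1}}{2n+1}.\]
Therefore $H_\R/\delta$ and $H_\C/\delta$ are negative, strictly decreasing in $\delta$, and tend to $0$ as $\delta\to0$. By \eqref{eq:finite}, each $H_q/\delta$ is greater than $1$ and strictly decreasing in $\delta$. Also $H_0/\delta=1$. So $h_\phi/\delta$ is strictly decreasing in $\delta$ unless $\phi=0$, in which case it equals $1$. It follows that
\begin{equation}\label{eq:threshold}
h(\sigma_1)\le0\ \text{ and }\ 0<\sigma<\sigma_1<1/2\quad\Longrightarrow\quad h(\sigma)<0.
\end{equation}

Next we show that $h(1/20)<0$. Hajir, Maire, and Ramakrishna \cite{HMR} constructed infinitely many totally complex fields of root discriminant less than $78.43$. These give $\phi\in\Phi$ with $\phi_\R=0$ and $a_\C\phi_\C\ge\log(8\pi e^\gamma)/\log78.43>0.87$. At $\sigma=1/20$, keeping only the term $c=1/2$ of \eqref{eq:arch}, we find
\[H_\C\le\frac{1.8-\log19}{a_\C}<-0.15.\]
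Since $(q^a-1)/(q^b-1)\le a/b$ for $0<a<b$, we also have
\[H_0\le H_q\le0.45+\frac1{2\log q}\cdot\frac{q^{1/2}-1}{q^{19/20}-1}\le0.45+\frac{10/19}{2\log2}<0.83.\]
Thus $h(1/20)\le-0.87\cdot0.15+0.13\cdot0.83<0$.

Put $\sigma_*=\sup\{\sigma\in(0,1/2):h(\sigma)\le0\}$, so that $\sigma_*\ge1/20$. Then $h>0$ on $(\sigma_*,1/2)$, and $h<0$ on $(0,\sigma_*)$ by \eqref{eq:threshold}. The first assertion now follows from Theorem \ref{thm:formula}.

By continuity, $\alpha>0$ on $(0,\sigma_*)$. We also have $\alpha(0)>0$, because $h_\phi(s)\to-\infty$ as $s\to0$ for the $\phi$ above. If $\sigma_*\le\sigma<1/2$, then $h(\sigma)\ge0$, and Lemma \ref{lem:vertical} gives $\alpha(\sigma)=0$.

For the equivalence, note that $\log\mathcal D_K=a_\R r_1+a_\C r_2$, and set
\[\omega=\min_{\phi\in\Phi}\,(1-a_\R\phi_\R-a_\C\phi_\C)=1-\limsup_{|\Delta_K|\to\infty}\frac{\log\mathcal D_K}{L_K}.\]
Then $\omega\ge0$, and the second statement in the equivalence says precisely that $\omega>0$. If $\omega>0$, then \eqref{eq:convex} gives
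\[\frac{h(\sigma)}\delta\ge\omega+\frac{\min\{H_\R(\sigma),H_\C(\sigma)\}}\delta.\]
The right-hand side is positive for small $\delta$, so $\sigma_*<1/2$. If $\omega=0$, then some $h_\phi$ is a convex combination of $H_\R$ and $H_\C$ alone. It is negative on all of $(0,1/2)$, so $\sigma_*=1/2$.
\end{proof}

\end{document}
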